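\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}

\title{Hitting Sets and Generators of Almost Linear Size\\ for Thresholds and Fourier Shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how closely explicit constructions can approach the probabilistic method for tests that add up functions of individual coordinates. Rabani and Shpilka (SICOMP 2010) and Bhaskara, Desai and Srinivasan (Theory of Computing 2013) gave explicit hitting sets of polynomial size for halfspaces and for combinatorial shapes. For halfspaces on $\{0,1\}^n$ we construct $\eps$-hitting sets of size $(n/\eps)^{1+o(1)}$ for every $\eps$, which matches the lower bound $\Omega(n/\eps)$ in the exponent. The same size suffices for arbitrary weighted thresholds over alphabets that are not too large, and a further factor of $n$ suffices for all combinatorial shapes over such alphabets.

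The main tool is a pseudorandom generator for Fourier shapes on $[m]^n$ with seed length $\log(mn)+\log(1/\eps)\cdot\poly(\log\log(mn/\eps))$. The leading term is optimal, including its coefficient. In particular, halfspaces on the cube are fooled by an explicit set of $n^{1+o(1)}$ points, whereas even $4$-wise independence needs $\Omega(n^2)$.
\end{abstract}

\section{Introduction}

A random sample is often the smallest known object that behaves correctly on a whole class of tests. Derandomization asks for a sample of the same quality that can be computed deterministically. The size of this sample is the factor by which an algorithm slows down when it tries every point, so the distance between the explicit bound and the probabilistic one measures what we pay for giving up randomness.

Much of the unconditional work on this question comes from space-bounded computation, where Nisan's generator \cite{Nis} is still the benchmark for general read-once branching programs. Better results are known for tests that depend on a sum $\sum_i\phi_i(x_i)$ of functions of single coordinates. Halfspaces, combinatorial rectangles, modular sums and combinatorial shapes are all of this kind. Explicit hitting sets of size $\poly(n/\eps)$ are known for halfspaces \cite{RS}, and of size $\poly(mn/\eps)$ for combinatorial shapes on $[m]^n$ \cite{BDS}. These bounds are optimal up to a polynomial.

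How large does that polynomial have to be? For halfspaces, a random set of $O((n/\eps)\log(1/\eps))$ points is a hitting set, and for constant error $O(n)$ random points even form a pseudorandom generator. The usual explicit tools cannot come close to this. To show that a sum looks Gaussian one controls its fourth moment, and a $4$-wise independent distribution already has $\Omega(n^2)$ points. Each further hash function of logarithmic seed length raises the exponent again. The corresponding question of reaching the right exponent has been central for small-bias spaces \cite{TS} and for derandomization under hardness assumptions \cite{DMOZ,CT}.

\paragraph{Our results.} We obtain the right exponent for \emph{weighted thresholds}, that is, tests $\sum_i\phi_i(x_i)\ge\theta$ with arbitrary real functions $\phi_i$.

\begin{theorem}[Hitting sets (informal)]\label{thm:i1}
For all $n$ and $\eps$, and all $m\le 2^{(\log(n/\eps))^{0.99}}$, there is an explicit $\eps$-hitting set of size $(n/\eps)^{1+o(1)}$ for weighted thresholds on $[m]^n$, and one of size $n\cdot(n/\eps)^{1+o(1)}$ for combinatorial shapes.
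\end{theorem}

For weighted thresholds $\Omega(n/\eps)$ points are necessary, already when $m=2$ (Lemma~\ref{lem:lower}). Since Hamming balls are thresholds, we also get explicit binary covering codes of size $(n/\beta)^{1+o(1)}$ for every radius, where $\beta$ is the relative volume of the ball. The proof rests on a new generator for \emph{Fourier shapes}, the products $\prod_i f_i(x_i)$ with $|f_i|\le1$.

\begin{theorem}[Generator (informal)]\label{thm:i2}
For all $m,n$ and all $\eps\ge 2^{-\log(mn)/(\log\log(mn))^3}$, there is an explicit generator with $(mn)^{1+o(1)}$ seeds that $\eps$-fools Fourier shapes on $[m]^n$. For $m=2$ the same holds for all halfspaces.
\end{theorem}

For Fourier shapes $\Omega(mn)$ seeds are necessary. At constant error our generator has $mn\cdot2^{O((\log\log mn)^2)}$ seeds. It also fools combinatorial rectangles, combinatorial thresholds, and the weighted equations $\sum_i\phi_i(x_i)=\theta$ raised in \cite{BDS}.

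These theorems have limits. We do not obtain a generator of polynomial size for polynomially small error. Our hitting sets for general shapes exceed the probabilistic bound by a factor of about $n$. When $m$, $n$ and $1/\eps$ are all polynomially related, the hitting sets of \cite{BDS} remain smaller than ours for the tests they cover.

\paragraph{Related work:} Hitting sets of polynomial size for rectangles are due to Linial, Luby, Saks and Zuckerman \cite{LLSZ}. Generators for halfspaces were given in \cite{DGJSV,MZ}, and generators for combinatorial shapes with seed length $O(\log(mn)+\log^2(1/\eps))$ in \cite{GMRZ}. Gopalan, Kane and Meka \cite{GKM} introduced Fourier shapes and fooled them with seed length $O(\log(mn/\eps)(\log\log(mn/\eps))^2)$. We use their generator as a black box on a much smaller instance. To our knowledge, no earlier generator for halfspaces on the cube, or for Fourier shapes, has subquadratic size.

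The closest result on almost linear size concerns the sphere. Karnin, Rabani and Shpilka \cite{KRS} construct samples of size $n^{1+o(1)}$ and error $o(1)$ for spherical caps, building on Indyk's embedding of $\ell_2$ into $\ell_1$ \cite{Ind}. Those constructions apply linear maps, and their outputs do not lie in a product space such as the cube.

We borrow several ideas. Reducing the dimension in $O(\log\log n)$ rounds appears in \cite{Ind,KMN,CRSW,GKM}, and merging coordinates while enlarging the alphabet goes back to \cite{INW}. Hashing weights into buckets and gaining an advantage in each bucket is the method of \cite{RS,BDS}, and we use the interpolation argument of \cite{BDS} to pass from thresholds to shapes. Splitting a rare event into parts so as to keep the exponent of its probability is familiar from universal sets \cite{NSS}. Serving all the parts from one sampler seed is as in \cite{Arm,HZ}. The main new ingredient is a way to merge $L$ coordinates into one at a cost only slightly more than $L$ (Section~\ref{sec:gen}).

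\section{Notation and Preliminaries}

\begin{definition}[Thresholds and shapes]
A \emph{weighted threshold} on $[m]^n$ accepts $x$ if $\sum_i\phi_i(x_i)\ge\theta$, where $\phi_i:[m]\to\R$ and $\theta\in\R$. It has \emph{weight $W$} if all the $\phi_i$ take integer values in $[-W,W]$. A \emph{combinatorial shape} accepts $x$ if $\sum_i1_{A_i}(x_i)\in U$, where $A_i\subseteq[m]$ and $U\subseteq\Z$. An \emph{$(m,n)$-Fourier shape} is a function $f(x)=\prod_if_i(x_i)$ with $f_i:[m]\to\C$ and $|f_i|\le1$.
\end{definition}

Combinatorial thresholds and rectangles are weighted thresholds of weight $1$.

\begin{definition}[Generators and hitting sets]
A \emph{generator} is a map $G:\Omega\to[m]^n$. Its \emph{size} is $|\Omega|$ and its \emph{seed length} is $\log|\Omega|$. It \emph{$\eps$-fools} $f$ if $|\E_\omega f(G(\omega))-\E_xf(x)|\le\eps$ for uniform $\omega$ and $x$. An \emph{$\eps$-hitting set} for a class of tests contains an accepted point of every test in the class whose acceptance probability is at least $\eps$.
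\end{definition}

\paragraph{Notation.} Logarithms written $\log$ are to base $2$, and $\iota=\sqrt{-1}$. We identify $[m]$ with $\Z_m$. All implied constants are absolute. In the main theorems we assume $m\ge2$, $n\ge16$ and $\eps\le1/4$. As in \cite{BDS}, an object is \emph{explicit} if it can be listed deterministically in time polynomial in $m,n,1/\eps$ and its stated size.

\begin{theorem}[\cite{GKM}]\label{thm:gkm}
There is an explicit generator that $\eps$-fools all $(m,n)$-Fourier shapes and has seed length $O(\log(mn/\eps)(\log\log(mn/\eps))^2)$.
\end{theorem}

\paragraph{Expanders.} A multiset $S\subseteq\Z_m$ is \emph{$\delta$-biased} if $|\E_{s\in S}\chi(s)|\le\delta$ for every nontrivial character $\chi$. By Parseval's identity, every $g:\Z_m\to\C$ then satisfies
\begin{equation}\label{eq:samp}
\E_z\big|\E_{s\in S}\,g(z+s)-\E g\big|^2\le\delta^2\Var g .
\end{equation}
In particular, if $A\subseteq\Z_m$ has density $\alpha$, then $z+S$ misses $A$ for at most a $\delta^2/\alpha$ fraction of all $z$.

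\begin{fact}[\cite{AR,WX}]\label{fact:bias}
A $\delta$-biased multiset in $\Z_m$ of size $O(\delta^{-2}\log m)$ can be found in deterministic time $\poly(m/\delta)$.
\end{fact}

We need a version of this for $L$ shifts at once, with size almost linear in $L$. It is proved in Section~\ref{sec:shifts}. For a tuple $g=(g_1,\dots,g_L)$ of functions on $\Z_m$, write $\|g\|^2=\sum_j\E|g_j|^2$.

\begin{lemma}[Almost orthogonal shifts]\label{lem:shifts}
Let $m,L\ge2$ and $0<\delta\le1/2$. In deterministic time $\poly(mL/\delta)$ one can find a multiset $\cC\subseteq\Z_m^L$ of size $O(L\delta^{-3}\log^2(mL))$ with the following properties. Let $x_j=z+c_j$ for uniform $z\in\Z_m$ and $c\in\cC$.
\begin{enumerate}
\item For all complex functions $g_j,h_j$ on $\Z_m$,
\[
\Big|\sum_{j\ne l}\E[g_j(x_j)h_l(x_l)]\Big|\le\delta\|g\|\|h\|+\Big(\sum_j|\E g_j|\Big)\Big(\sum_l|\E h_l|\Big).
\]
\item If $|f_j|\equiv1$ for all $j$, then
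\[
1-\Big|\E\prod_jf_j(x_j)\Big|\ge\frac{\max_j(1-|\E f_j|)}{2|\cC|\lceil\log m\rceil^2}.
\]
\end{enumerate}
\end{lemma}

\paragraph{Hashing.} Our hash families must have only polylogarithmically many members. The lossless expanders of Guruswami, Umans and Vadhan give the following (take $\alpha=1$ in their main expander theorem).

\begin{theorem}[\cite{GUV}]\label{thm:guv}
For $2\le K\le n$ and $0<\delta<1$ there is an explicit family $\cH$ of $O((\log n\log K/\delta)^2)$ functions $h:[n]\to[B]$, with $B\le|\cH|^2K^2$, such that $\E_h|h(H)|\ge(1-\delta)|H|$ for every $H\subseteq[n]$ with $|H|\le K$.
\end{theorem}

Suppose that the elements of such a set $H$ have nonnegative weights, and list them by decreasing weight. Call an element a \emph{loser} if it has the same hash value as an earlier one. Each prefix $H'$ of the list contains $|H'|-|h(H')|$ losers. Summation by parts therefore gives
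\begin{equation}\label{eq:losers}
\E_h[\text{total weight of the losers}]\le\delta\cdot(\text{total weight of }H).
\end{equation}

\section{Outline of the Construction}

We first state the generator precisely. It is constructed in Section~\ref{sec:gen}.

\begin{theorem}\label{thm:gen}
Let $\Lambda=\log(\log(mn)/\eps)$. There is an explicit generator that $\eps$-fools all $(m,n)$-Fourier shapes and has seed length
\[
\log(mn)+O\big(\Lambda\log\log(mn)+\Lambda\log^2\Lambda\big).
\]
\end{theorem}

The passage from Fourier shapes to Boolean tests is standard \cite{GKM}.

\begin{lemma}\label{lem:four}
A generator that $\eps$-fools Fourier shapes also $\eps$-fools rectangles and equations $\sum_i\phi_i(x_i)=\theta$ with real $\phi_i$. It fools weighted thresholds of weight $W\ge1$ with error $O(\eps\log(nW))$.
\end{lemma}
\begin{proof}
A rectangle is a Fourier shape, and so is $x\mapsto\exp(\iota u(\sum_i\phi_i(x_i)-\theta))$ for each real $u$. The average of the latter over $u\in[-Q,Q]$ tends to the indicator of the equation as $Q\to\infty$. A threshold of weight $W$ tests whether $\sum_i\phi_i(x_i)$ lies in an interval of $\Z_{2nW+1}$. The Fourier coefficients of an interval in this group have absolute sum $O(\log(nW))$.
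\end{proof}

Appendix~\ref{app} extends this to unbounded weights, which completes Theorem~\ref{thm:i2}. Next we record the lower bounds.

\begin{lemma}\label{lem:lower}
(a) For $2^{-n/2}\le\eps\le1/4$, every $\eps$-hitting set for weighted thresholds on $\{\pm1\}^n$ has at least $n/(16\eps)$ points. (b) Every generator that fools $(m,n)$-Fourier shapes with error less than $1/2$ has size $\Omega(mn)$.
\end{lemma}
\begin{proof}
(a) Let $s=\lfloor\log(1/4\eps)\rfloor$, and suppose that the set has fewer than $(n-s)2^s$ points. Some pattern on the first $s$ coordinates occurs in fewer than $n-s$ of them. Choose a nonzero $w\in\R^{n-s}$ orthogonal to the last $n-s$ coordinates of these points. The test that requires this pattern and a positive inner product with $w$ is a weighted threshold. It accepts with probability at least $2^{-s}/4\ge\eps$, but accepts no point of the set. Finally, $(n-s)2^s\ge n/(16\eps)$.

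(b) By the Gilbert--Varshamov argument, there is a linear code in $\mathbb F_2^m$ of dimension $d=\Omega(m)$, with $d\geq 1$, whose nonzero words have weight between $m/4$ and $3m/4$. If the generator has fewer than $dn$ outputs, there are codewords $\phi_1,\dots,\phi_n$, not all zero, with $\sum_i\phi_i(x_i)=0$ on every output. Then $\prod_i(-1)^{\phi_i(x_i)}$ equals $1$ on every output, and its mean is at most $1/2$.
\end{proof}

\paragraph{Overview of the Constructions.} The generator works in rounds. Each round hashes the coordinates into buckets of size $L\approx n^{1/32}$ and produces each bucket from one symbol $(z,c)$, using Lemma~\ref{lem:shifts}. The dimension drops by a factor of about $L$ and the alphabet grows by a factor of about $L$, so the product $mn$ hardly changes.

The symbols in a bucket satisfy only a second moment condition, but it holds for \emph{all} functions of them. This suffices when the test has tiny variance on the bucket. We apply the condition to the small values of the test, where a second order expansion is accurate. We apply it again to the large values, where it shows that they rarely occur together. Hashing separates the few coordinates whose variance is not tiny.

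Theorem~\ref{thm:gen} has a poor exponent in $1/\eps$, so the hitting set uses it only for moderately rare events. By an exponential change of measure, we find inside any threshold of probability $\eps$ a product of a few such events, with total probability close to $\eps$. We then hit all of them from one shared seed.

\section{Hitting sets for Weighted Thresholds}

Throughout this section, put
\[
k=\ln(1/\eps),\qquad a=1+\ln m,\qquad R=a+a^{1/3}k^{2/3},\qquad \ell=\log\log(mn/\eps).
\]

\begin{theorem}\label{thm:hit}
There is an explicit $\eps$-hitting set for weighted thresholds on $[m]^n$ of size
\[
\frac n\eps\cdot2^{O((R+\ell)\ell^2)}.
\]
\end{theorem}

\begin{corollary}\label{cor:shape}
There is an explicit $\eps$-hitting set for combinatorial shapes on $[m]^n$ of size $(n^2/\eps)\cdot2^{O((R+\ell)\ell^2)}$.
\end{corollary}

For $m$ as in Theorem~\ref{thm:i1} we have $(R+\ell)\ell^2=o(\log(n/\eps))$, so that theorem follows.

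\subsection{Splitting a rare threshold}

Let $T=\lceil(k/a)^{1/3}\rceil$. Direct substitution gives
\begin{equation}\label{eq:par}
T\le Ta\le2R,\qquad Tak\le2R^2,\qquad k/T\le R.
\end{equation}

\begin{lemma}\label{lem:split}
There are a constant $C_3\ge3$ and an explicit family $\cP$ of $2^{O(T\ell)}$ partitions of $[n]$ into $T$ parts, possibly empty, with the following property. For every weighted threshold $f$ of probability at least $\eps$, there are a partition $(J_1,\dots,J_T)\in\cP$, tests $E_1,\dots,E_T$ and positive integers $\rho_1,\dots,\rho_T$ such that:
\begin{enumerate}
\item $E_\tau$ is a threshold of weight $O(n^2a)$ that depends only on the coordinates in $J_\tau$;
\item $\Pr[E_\tau]\ge2e^{-\rho_\tau}$, $\rho_\tau\le C_3R$, and $\sum_\tau\rho_\tau\le k+C_3R$;
\item every point accepted by all the $E_\tau$ is accepted by $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f$ be the test $\sum_i\phi_i(x_i)\ge\theta$. Put $K=k+C_1R$, for a large constant $C_1$ chosen below.

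\textbf{Step 1} (Tilting). For $\lambda\in[0,\infty)$, let $\pi_i$ be the distribution on $[m]$ proportional to $e^{\lambda\phi_i}$. For $\lambda=\infty$, let it be uniform on the maximizers of $\phi_i$. Define
\[
\psi_i=\ln(m\pi_i),\qquad\kappa_i=\E_{\pi_i}\psi_i\in[0,\ln m],\qquad v_i=\Var_{\pi_i}\psi_i,
\]
allowing $\psi_i$ to take the value $-\infty$. The sum $\sum_i\kappa_i$ is continuous in $\lambda\in[0,\infty]$ and vanishes at $0$. So either it equals $K$ at some finite $\lambda>0$, or it is at most $K$ at $\lambda=\infty$. Fix such a $\lambda$.

There is a constant $C_2$ such that
\[
t\ln^2t\le C_2\,a\,(t\ln t-t+1)\qquad(0\le t\le m).
\]
Indeed, the ratio of $t\ln^2t$ to the bracket is bounded on $[0,e^2]$, and for $t\ge e^2$ the bracket is at least $\frac12t\ln t$. Substituting $t=m\pi_i(y)$ and averaging over uniform $y$ gives
\begin{equation}\label{eq:var}
v_i\le C_2a\kappa_i .
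\end{equation}

\textbf{Step 2} (Partitioning). To form a member of $\cP$, choose $p$ among the first $\lceil K^2\log n\rceil$ primes and cut $\{0,\dots,p-1\}$ into $T$ consecutive intervals. The part $J_\tau$ consists of those $i$ for which $i\bmod p$ lies in the $\tau$th interval. There are $2^{O(T\ell)}$ choices.

Two distinct indices are congruent modulo at most a $1/K^2$ fraction of these primes. Hence for some $p$, the sum of $\kappa_i\kappa_j$ over all congruent pairs $i\ne j$ is at most $1$. If a residue class has total $\kappa$-weight $y$, then $y^2\le y\ln m+1$, and so $y\le a$. Scan the classes in order, closing an interval as soon as its weight reaches $K/T$, and put whatever remains after $T-1$ intervals into the last one.

From now on, write $\psi_\tau,\kappa_\tau,v_\tau$ for the sums of $\psi_i(x_i),\kappa_i,v_i$ over $i\in J_\tau$. By \eqref{eq:par} and \eqref{eq:var},
\[
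\kappa_\tau\le K/T+a=O(R),\qquad\sqrt{v_\tau}=O(R).
\]
Moreover, Cauchy--Schwarz gives
\begin{equation}\label{eq:margin}
\sum_\tau(2\sqrt{v_\tau}+1)\le2\sqrt{C_2TaK}+T\le\big(2\sqrt{C_2(2+2C_1)}+2\big)R<C_1R,
\end{equation}
where the last inequality holds once $C_1$ is large enough.

\textbf{Step 3} (The tests). Let $E_\tau$ be the test
\[
\sum_{i\in J_\tau}\lfloor n\psi_i(x_i)\rfloor\ge n(\kappa_\tau-2\sqrt{v_\tau}-1).
\]
Each summand is at most $na$. The right side is at least $-O(n^2a)$, because $v_\tau\le C_2a^2n$. So for a suitable integer $W=O(n^2a)$, all values below $-W$ can be raised to $-W$ without changing the test. This proves (1).

By Chebyshev's inequality, the event $|\psi_\tau-\kappa_\tau|\le2\sqrt{v_\tau}$ has probability at least $3/4$ under the product of the $\pi_i$, $i\in J_\tau$. This event implies $E_\tau$, and the density of that product measure with respect to the uniform one is $e^{\psi_\tau}$. Therefore
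\[
\Pr[E_\tau]\ge\tfrac34\exp(-\kappa_\tau-2\sqrt{v_\tau}).
\]
With \eqref{eq:margin}, this gives (2) for $\rho_\tau=\lceil\kappa_\tau+2\sqrt{v_\tau}\rceil+1$.

Finally, let $x$ pass all the tests. If $\lambda=\infty$, then no $\psi_i(x_i)$ is $-\infty$. So $x$ maximizes $\sum_i\phi_i$, and $f$ accepts it. If $\lambda$ is finite, then \eqref{eq:margin} gives $\sum_i\psi_i(x_i)>K-C_1R=k$. The set $\{\sum_i\psi_i>k\}$ has uniform measure less than $\eps$, since $\E\exp(\sum_i\psi_i)=1$. It has the form $\{\sum_i\phi_i>\theta'\}$, so it is nested with the accepting set of $f$. The latter has larger measure and therefore contains it. This proves (3).
\end{proof}

\subsection{Hitting all the parts}

\paragraph{Construction.} By Theorem~\ref{thm:gen} and Lemma~\ref{lem:four}, there is a generator $G:\Z_M\to[m]^n$ that fools all thresholds of the weight in Lemma~\ref{lem:split} with error $e^{-C_3R}$. Here $\Lambda=O(R+\ell)$ and $m\le e^R$, so
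\[
M\le n\cdot2^{O((R+\ell)\ell^2)}.
\]
For each positive integer $\rho\le C_3R$, Fact~\ref{fact:bias} gives a multiset $S_\rho\subseteq\Z_M$ of squared bias at most $e^{-\rho}/(4T)$ and size $O(Te^\rho\log M)$. A point of the hitting set is specified as follows.

\textbf{Step 1:} Choose a partition $(J_1,\dots,J_T)\in\cP$, and positive integers $\rho_\tau\le C_3R$ with $\sum_\tau\rho_\tau\le k+C_3R$.

\textbf{Step 2:} Choose $z\in\Z_M$, and choose $s_\tau\in S_{\rho_\tau}$ for each $\tau$.

\textbf{Step 3:} Output the string that agrees with $G(z+s_\tau)$ on $J_\tau$ for every $\tau$.

\textit{Size.} Step 1 has $2^{O(T\ell)}$ choices. Step 2 has at most $M\cdot2^{O(T\ell)}e^{k+C_3R}$ choices. Since $T\le2R$, the product obeys the bound in Theorem~\ref{thm:hit}.

\paragraph{Analysis.} Given $f$, make the choices of Lemma~\ref{lem:split} in Step 1. The set $A_\tau$ of seeds $\omega$ for which $G(\omega)$ passes $E_\tau$ has density at least $e^{-\rho_\tau}$. By \eqref{eq:samp}, $z+S_{\rho_\tau}$ misses $A_\tau$ for at most a $1/(4T)$ fraction of all $z$. Thus for at least $3/4$ of all $z$, we can choose every $s_\tau$ so that $z+s_\tau\in A_\tau$. The resulting string passes every $E_\tau$, and so $f$ accepts it. This proves Theorem~\ref{thm:hit}. \qed

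\paragraph{Proof of Corollary~\ref{cor:shape}.} Run the construction with $\eps/2$. For each output $y$, made from the seed $z$, include the $n+1$ strings that consist of a prefix of $y$ followed by the complementary suffix of $G(z)$.

Consider a shape with sum $X=\sum_i1_{A_i}(x_i)$ and accepted set $U$, and let $\mu$ be a median of $X$. By symmetry, assume that $\Pr[X\in U,\ X\ge\mu]\ge\eps/2$. Let $w$ be the least element of $U$ that is at least $\mu$. Then $\Pr[X\ge w]\ge\eps/2$ and $\Pr[X\le w]\ge1/2$.

For at least $3/4$ of all $z$, some $y$ made from $z$ has $X(y)\ge w$. For at least a $1/2-e^{-3}>1/4$ fraction of all $z$, we have $X(G(z))\le w$. So some $z$ has both properties. Consecutive strings on the path from $G(z)$ to $y$ have sums that differ by at most one. As in \cite{BDS}, one of them has sum exactly $w$. \qed

\section{A Generator of Almost Linear Size}\label{sec:gen}

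We now prove Theorem~\ref{thm:gen}. The following lemma describes one round.

\begin{lemma}\label{lem:round}
There is a constant $C_0$ for which the following holds. Let $0<\delta\le1/2$, put $Q=(\log(mn)/\delta)^{C_0}$, and suppose that $n\ge Q$. Then there are $m'$ and $n'$ with $n'\le n^{0.99}$ and $m'n'\le Qmn$, and a family of at most $Q$ maps $G_h:[m']^{n'}\to[m]^n$, computable in time $\poly(mn/\delta)$. For every Fourier shape $f$, each $f\circ G_h$ is a Fourier shape, and
\[
\big|\E_h\E[f\circ G_h]-\E f\big|=O(\sqrt\delta).
\]
\end{lemma}

\paragraph{Construction.} Let $L=\lfloor n^{1/32}\rfloor$. Take $\cC$ from Lemma~\ref{lem:shifts}, and take $\cH$ from Theorem~\ref{thm:guv} with $K=L^{14}$. For large enough $C_0$ we have
\begin{equation}\label{eq:L}
L\ge1/\delta,\qquad 2|\cC|\lceil\log m\rceil^2\le L^2,\qquad|\cH|\le L,\qquad B\le L^{30}\le n/L.
\end{equation}

\textbf{Step 1} (Hashing). Choose $h\in\cH$, and cut each fiber of $h$ into as few pieces of size at most $L$ as possible. There are at most $n/L+B\le2n/L$ pieces. Add empty ones until there are $n'=\lfloor2n/L\rfloor$, and call them \emph{buckets}.

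\textbf{Step 2} (Merging). Identify $[m']$ with $\Z_m\times\cC$. The map $G_h$ reads one symbol $(z,c)$ for each bucket, and gives the $j$th coordinate of that bucket the value $z+c_j$.

The size bounds follow for large $C_0$, since $|\cC|/L$ and $|\cH|$ are at most fixed powers of $\log(mn)/\delta$. Each output coordinate depends on one input symbol, so $f\circ G_h$ is a Fourier shape.

\paragraph{Analysis.} Every Fourier shape is an average of shapes whose factors have modulus $1$, so we assume that $|f_j|\equiv1$. After multiplying the factors by constants of modulus $1$, we may also assume that $\E f_j=1-\nu_j$ with $\nu_j\in[0,1]$. Write $f_j=e^{\iota\theta_j}$ with $|\theta_j|\le\pi$. On this range $t^2\le5(1-\cos t)$ and $|t-\sin t|\le\pi t^2/6$. Since $\E\sin\theta_j=0$, we get
\begin{equation}\label{eq:theta}
\E\theta_j^2\le5\nu_j,\qquad|\E\theta_j|\le3\nu_j.
\end{equation}
For a bucket $b$, let
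\[
\nu_b=\sum_{j\in b}\nu_j,\qquad P_b=\prod_{j\in b}(1-\nu_j),\qquad\tilde P_b=\E\prod_{j\in b}f_j(x_j),
\]
where the last expectation is over the symbol $(z,c)$ of the bucket. Each $x_j$ is exactly uniform. Different buckets are independent, so $\E[f\circ G_h]=\prod_b\tilde P_b$, whereas $\E f=\prod_bP_b$.

\subsection{A single bucket}

\begin{claim}[Small buckets]\label{cl:small}
If $\nu_b\le L^{-8}$, then $|\tilde P_b-P_b|=O(\delta\nu_b)$.
\end{claim}
\begin{proof}
Write $\nu=\nu_b$. All sums are over the bucket. Split $\theta_j=\alpha_j+\beta_j$, where $\alpha_j=\theta_j$ if $|\theta_j|\le L^{-2}$ and $\alpha_j=0$ otherwise. Put $\gamma_j=e^{\iota\beta_j}-1$, so that $|\gamma_j|\le|\beta_j|$.

By \eqref{eq:theta}, $\E|\beta_j|\le5L^2\nu_j$ and $|\E\alpha_j|\le8L^2\nu_j$. So each of the tuples $g=(\alpha_j)$, $(|\beta_j|)$, $(\gamma_j)$, $(\bar\gamma_j)$ has $\|g\|^2\le5\nu$ and $\sum_j|\E g_j|\le8L^2\nu$. For any two such tuples $g,g'$, Lemma~\ref{lem:shifts}(1) gives
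\begin{equation}\label{eq:cross}
\Big|\sum_{j\ne l}\E[g_jg'_l]\Big|\le5\delta\nu+64L^4\nu^2=O(\delta\nu).
\end{equation}

Let $A=\sum_j\alpha_j$, $\Gamma=\sum_j\gamma_j$ and $Y=\sum_{j\ne l}|\beta_j\beta_l|$. Always $|A|\le1/L$. The telescoping identity
\[
e^{\iota\sum_j\beta_j}-1=\sum_j\gamma_j\,e^{\iota\sum_{l<j}\beta_l}
\]
shows that $e^{\iota\sum_j\beta_j}=1+\Gamma+O(Y)$. Multiply this by $e^{\iota A}$, expand, and use $A^2|\Gamma|\le(A^2+|\Gamma|^2)/L$. We obtain, pointwise,
\[
\prod_jf_j=1+\iota A-\frac{A^2}2+\Gamma+\iota A\Gamma+O\Big(Y+\frac{A^2+|\Gamma|^2}L\Big).
\]
Now take expectations and use \eqref{eq:cross}. We have $\E Y=O(\delta\nu)$, $\E|\Gamma|^2=O(\nu)$ and $\E A^2=\sum_j\E\alpha_j^2+O(\delta\nu)$. Also $\E[A\Gamma]=O(\delta\nu)$, because $\alpha_j\gamma_j=0$. Hence
\[
\tilde P_b=1+\sum_j\E\big[\iota\alpha_j-\alpha_j^2/2+\gamma_j\big]+O(\delta\nu).
\]
The expression in brackets equals $f_j-1+O(\alpha_j^2/L^2)$. Thus $\tilde P_b=1-\nu+O(\delta\nu)$. Since $P_b=1-\nu+O(\nu^2)$, the claim follows.
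\end{proof}

For a nonempty bucket, let $r_b=\nu_b-\max_{j\in b}\nu_j$.

\begin{claim}[Buckets with a dominant coordinate]\label{cl:dom}
For every nonempty bucket, $|\tilde P_b-P_b|=O(\sqrt{r_b\nu_b})$.
\end{claim}
\begin{proof}
If $r_b\ge1$ this is trivial. Otherwise, let $i$ attain the maximum and put $\Theta=\sum_{j\in b\setminus\{i\}}\theta_j$. By \eqref{eq:theta} and Lemma~\ref{lem:shifts}(1), $|\E\Theta|\le3r_b$ and $\E\Theta^2\le19r_b$. We have
\[
\tilde P_b-\E f_i=\E[e^{\iota\Theta}-1]+\E[(f_i-1)(e^{\iota\Theta}-1)].
\]
The first term has modulus at most $|\E\Theta|+\E\Theta^2/2=O(r_b)$. The second has modulus at most $\sqrt{2\nu_i}\sqrt{19r_b}$, by Cauchy--Schwarz. Finally, $|P_b-\E f_i|\le r_b\le\sqrt{r_b\nu_b}$.
\end{proof}

\subsection{Combining the buckets}

We now finish the proof of Lemma~\ref{lem:round}. Let $V=\sum_j\nu_j$, which we may assume to be positive.

\paragraph{High variance: $V\ge L^4$.} By Lemma~\ref{lem:shifts}(2) and \eqref{eq:L}, every bucket has $|\tilde P_b|\le1-\nu_b/L^3$. So for every $h$,
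\[
\Big|\prod_b\tilde P_b\Big|\le e^{-V/L^3}\le e^{-L}\le\delta .
\]
Also $|\E f|\le e^{-V}\le\delta$, and we are done.

\paragraph{Low variance: $V<L^4$.} Let $H=\{j:\nu_j\ge L^{-10}\}$, so that $|H|\le L^{14}$. Define the losers in $H$ with respect to the weights $\nu_j$. In any bucket, all members of $H$ except the first are losers, and the coordinates outside $H$ have total weight at most $L^{-9}$.

Call a bucket \emph{large} if $\nu_b>L^{-8}$. For a large bucket, $r_b$ is at most the weight of its losers plus $\nu_b/L$. Let $r$ be the sum of $r_b$ over the large buckets. By \eqref{eq:losers},
\[
\E_hr\le2\delta V.
\]
Put $d_b=|\tilde P_b-P_b|$ and $d=\sum_bd_b$. The two claims and Cauchy--Schwarz give
\[
d=O(\delta V+\sqrt{rV}),\qquad\text{and hence}\qquad\E_hd=O(\sqrt\delta\,V).
\]

It remains to remove the factor $V$. Fix a constant $c\le1/4$ so small that $\delta\le c$ and $r\le cV$ together imply $d\le V/8$. We may assume that $\delta\le c$, since otherwise the lemma is trivial. By Markov's inequality, the functions $h$ with $r>cV$ contribute $O(\delta)$ to the error.

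Consider any other $h$. We have $1-P_b\ge1-e^{-\nu_b}\ge\frac12\min(\nu_b,1)$. This minimum is at least $\nu_b-r_b$ for a large bucket, and equals $\nu_b$ for the others. So $\sum_b(1-P_b)\ge(V-r)/2\ge3V/8$. With $M_b=\max(P_b,|\tilde P_b|)\le1$, it follows that $\sum_b(1-M_b)\ge3V/8-d\ge V/4$. Replacing one factor at a time,
\[
\Big|\prod_b\tilde P_b-\prod_bP_b\Big|\le\sum_bd_b\prod_{b'\ne b}M_{b'}\le d\,e^{1-V/4}.
\]
These $h$ therefore contribute $O(\sqrt\delta\,Ve^{-V/4})=O(\sqrt\delta)$. This proves Lemma~\ref{lem:round}. \qed

\paragraph{Proof of Theorem~\ref{thm:gen}.} Let $\delta=(c'\eps/\log(mn))^2$ for a small constant $c'$. Starting from $(m_0,n_0)=(m,n)$, apply Lemma~\ref{lem:round} for as long as its hypothesis holds, with an independent hash function in each round. There are $O(\log\log n)$ rounds, and their errors add up to at most $\eps/2$.

Round $t$ multiplies $m_tn_t$ by at most $Q\le n_t$, and $\prod_tn_t\le n^{100}$. Hence $\log(m_tn_t)=O(\log(mn))$ throughout, and so $Q=2^{O(\Lambda)}$ in every round. The hash functions use $O(\Lambda\log\log n)$ bits of seed in total. We are left with an $(m_*,n_*)$-Fourier shape $\prod_jg_j$, where
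\[
n_*\le2^{O(\Lambda)},\qquad m_*\le mn\cdot2^{O(\Lambda\log\log n)}.
\]

Let $S\subseteq\Z_{m_*}$ be $\eps/(4n_*)$-biased, of size $2^{O(\Lambda)}$. Choose $z\in\Z_{m_*}$ uniformly. Choose $(s_j)\in S^{n_*}$ by Theorem~\ref{thm:gkm} with error $\eps/4$, and use the symbols $z+s_j$. For fixed $z$, the function $\prod_jg_j(z+s_j)$ is an $(|S|,n_*)$-Fourier shape whose true mean is $\prod_j\E_{s\in S}\,g_j(z+s)$. By \eqref{eq:samp},
\[
\E_z\Big|\prod_j\E_{s\in S}\,g_j(z+s)-\prod_j\E g_j\Big|\le\sum_j\E_z\big|\E_{s\in S}\,g_j(z+s)-\E g_j\big|\le\eps/4.
\]
The total error is at most $\eps$. This last stage uses $\log m_*+O(\Lambda\log^2\Lambda)$ bits, which gives the stated seed length. \qed

\section{Constructing Almost Orthogonal Shifts}\label{sec:shifts}

In this section we prove Lemma~\ref{lem:shifts}. For $c\in\Z_m^L$ and a character $\chi$, let $u_\chi(c)=(\chi(c_j))_{j\le L}$. Let $A(c)$ be the block diagonal matrix with blocks $u_\chi(c)u_\chi(c)^*$, one for each nontrivial $\chi$. It has dimension $D=(m-1)L$, it is positive semidefinite, and $A(c)^2=LA(c)$. We will arrange that
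\begin{equation}\label{eq:gram}
\|\E_{c\in\cC}A(c)-I\|\le\delta
\end{equation}
in operator norm.

This implies (1). Indeed, each $x_j$ is uniform, so the means of the functions contribute exactly $\sum_{j\ne l}\E g_j\,\E h_l$. The nonconstant parts contribute
\[
\sum_{\chi\ne1}\sum_{j\ne l}\hat g_j(\chi)\,\hat h_l(\bar\chi)\,\E_c\chi(c_j-c_l).
\]
This is a bilinear form with matrix $\E A-I$, so Parseval's identity bounds it by $\delta\|g\|\|h\|$.

\textbf{Step 1} (Sparsifying a pairwise independent space). Take a prime $p$ between $8mL/\delta$ and $16mL/\delta$. Let $c_j=((y+jy')\bmod p)\bmod m$ for uniform $y,y'\in\Z_p$. The $c_j$ are pairwise independent, and $|\E\chi(c_j)|\le2m/p$ for nontrivial $\chi$. So the mean $\bar A$ of $A(c)$ over this space satisfies $\|\bar A-I\|\le\delta/4$.

We select a small sample by the pessimistic estimator of \cite{WX}. The matrix $Z=(A(c)-\bar A)/L$ has mean zero and norm at most $1$, and $\E Z^2\preceq(2/L)I$. For $t=\delta/16$ it follows that $\E e^{\pm tZ}\preceq e^{2t^2/L}I$. Let $\Sigma$ be the sum of the matrices $Z$ selected so far, and let
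\[
\Phi=\tr e^{t\Sigma}+\tr e^{-t\Sigma}.
\]
By the Golden--Thompson inequality, some choice of the next sample multiplies $\Phi$ by at most $e^{2t^2/L}$. We find one by trying all $p^2$ candidates. After $N$ steps, the average of the selected $A(c)$ differs from $\bar A$ by at most
\[
\frac{L\ln(2D)}{tN}+2t .
\]
For a suitable $N=O(L\delta^{-2}\log(mL))$ with $N\ge L$, this is at most $\delta/4$, with enough room to compute $\Phi$ to polynomial precision only. The resulting multiset $\cC_0$ satisfies \eqref{eq:gram} with $\delta/2$. (For $L=2$, the differences $c_1-c_2$ give Fact~\ref{fact:bias}.)

\textbf{Step 2} (Adding single-coordinate changes). Let $\mu=\lceil\log m\rceil$, and let $c^{(1)},\dots,c^{(L)}$ be the first $L$ members of $\cC_0$. The multiset $\cC$ consists of $q=\lceil24\mu/\delta\rceil$ copies of $\cC_0$, together with the $L\mu$ extra vectors
\[
c^{(j)}+2^se_j\qquad(1\le j\le L,\ 0\le s<\mu).
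\]
It has the stated size.

We can write $u_\chi(c^{(j)}+2^se_j)=u+w$, where $u=u_\chi(c^{(j)})$ and $w$ is a multiple of $e_j$ of norm at most $2$. Now $(u+w)(u+w)^*\preceq2uu^*+2ww^*$ and $\sum_{c\in\cC_0}A(c)\preceq2NI$. So the matrices $A(c)$ of the extra vectors sum to at most $\mu(4N+8)I\preceq12\mu NI$. Since also $L\mu\le12\mu N$, we get
\[
\|\E_{c\in\cC}A(c)-I\|\le\frac\delta2+\frac{12\mu N}{qN}\le\delta .
\]

It remains to prove (2). Let $F(z,c)=\prod_lf_l(z+c_l)$, and fix $j$. Compare the two members $c=c^{(j)}$ and $c'=c^{(j)}+2^se_j$ of $\cC$. Since all factors have modulus $1$,
\[
\Var F\ge\frac{\E_z|F(z,c)-F(z,c')|^2}{2|\cC|}=\frac{\E_z|f_j(z)-f_j(z+2^s)|^2}{2|\cC|}.
\]
Every element of $\Z_m$ is a sum of at most $\mu$ of the numbers $2^s$. By the triangle inequality in $L^2$,
\[
2\Var f_j=\E_{z,y}|f_j(z)-f_j(z+y)|^2\le\mu^2\max_s\E_z|f_j(z)-f_j(z+2^s)|^2 .
\]
Hence $\Var F\ge\Var f_j/(|\cC|\mu^2)$. A random variable $X$ of modulus $1$ satisfies $1-|\E X|\le\Var X\le2(1-|\E X|)$. Applying this to $F$ and to $f_j$ gives (2). \qed

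\section{Open Problems}

The main question of \cite{BDS} that we leave open is whether combinatorial shapes have explicit generators of polynomial size for polynomially small error. Our rounds reduce the dimension only to $\poly(\log(mn)/\eps)$, so they give nothing in that range.

It would be good to remove the extra factor of $n$ in Corollary~\ref{cor:shape}, and to obtain hitting sets of size $(mn/\eps)^{1+o(1)}$ for all alphabets. The obstacle to the latter is a single coordinate that must take a very rare value while the rest of its part remains typical.

Finally, can halfspaces on the cube be fooled to small constant error with $O(n)$ points? The second moment matrix of such a set has trace $n$, so its quadratic form is at most $2$ on the unit sphere of some subspace of dimension $n/2$. That subspace would embed into $\ell_1^{O(n)}$ with constant distortion. Constructing such embeddings explicitly is a well-known problem \cite{GLR}.

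\appendix
\section{Fooling Thresholds with Arbitrary Weights}\label{app}

The following lemma is a one-sided form of Servedio's approximation by low weights \cite{Ser}. Together with Theorem~\ref{thm:gen}, it gives the statement about halfspaces in Theorem~\ref{thm:i2}.

\begin{lemma}
There is a constant $c>0$ such that every generator that fools $(m,n)$-Fourier shapes with error $c\eps^3/(m^2\log(mn/\eps))$ also $\eps$-fools all weighted thresholds on $[m]^n$.
\end{lemma}
\begin{proof}
Let $f$ be the test $\sum_i\phi_i(x_i)\ge\theta$. Shift each $\phi_i$ to have minimum $0$, and order the coordinates so that the maxima satisfy $r_1\ge r_2\ge\dots\ge r_n$. Let $t=\lceil Cm/\eps^2\rceil$ for a large constant $C$.

For a real random variable $X$, let $\mathcal Q(X)$ be the largest probability that it lies in a closed interval of a given length. The Kolmogorov--Rogozin inequality \cite{Rog} states that, for any fixed length and independent $X_i$,
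\[
\mathcal Q\Big(\sum_iX_i\Big)=O\Big(\Big(\sum_i\big(1-\mathcal Q(X_i)\big)\Big)^{-1/2}\Big).
\]

Suppose that $n>t$ and $r_t>0$, and use the length $r_t/2$. Then $\mathcal Q(\phi_i(x_i))\le1-1/m$ for $i\le t$. So every interval of this length contains $\sum_i\phi_i(x_i)$ with probability at most $\eps/2$. For $i>t$, round $\phi_i$ down, and separately up, to multiples of $u=r_t/(2n)$. This gives thresholds $f^-\le f\le f^+$ whose means are within $\eps/2$ of $\E f$. If $n\le t$ or $r_t=0$, take $f^\pm=f$.

In all cases, each of $f^\pm$ has the form
\[
\sum_{i\le\min(t,n)}\phi_i(x_i)+u\sum_{i>t}z_i(x_i)\ge\theta,\qquad z_i(x_i)\in\{0,\dots,2n\}.
\]
Regard $u$, $\theta$ and the values of the first $\min(t,n)$ functions as $d\le mt+2$ unknowns. Require the left side minus $\theta$ to be at least $0$ on accepted points and at most $-1$ on the others. This system is feasible by scaling, and its coefficients are integers bounded by $2n^2$. By Cramer's rule and clearing denominators, it has an integer solution with entries at most $d!\,(2n^2)^d$.

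Thus $f^\pm$ are thresholds of weight $W$ with $\log(nW)=O(m^2\eps^{-2}\log(mn/\eps))$. By Lemma~\ref{lem:four}, the generator fools both with error $\eps/2$, and so it fools $f$ with error $\eps$.
\end{proof}

\end{document}
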